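\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\DeclareMathOperator{\spa}{sp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{The Computational Limit for Detecting\\ Anomalous Clusters on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One Gaussian measurement is taken at each of the $p$ vertices of a known graph, and we must decide whether the mean is constant or is shifted on a cluster of small cut sparsity. Sharpnack, Rinaldo and Singh asked whether a polynomial-time test can do this on every graph at the critical signal-to-noise ratio (SNR). We show that the answer is no unless $\NP\subseteq\Ppoly$, and we determine the exponent of the worst-case loss. For every efficient test there are graphs with critical SNR of order one on which the test is powerless at SNR $p^{1/4-\varepsilon}$. This is the largest possible gap, since the energy test ignores the graph and succeeds above $p^{1/4}$. We then show that the barrier survives two natural relaxations. If one-way functions exist, it holds on an explicit sequence of graphs with critical SNR at most $p^{\varepsilon}$, even after unlimited preprocessing of the graph. If random noisy 3-XOR is hard, it holds up to logarithmic factors on graphs of bounded degree, even when the test is compared with an optimal test that must handle clusters of $5\%$ larger sparsity.
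\end{abstract}

\section{Introduction}

Sensor networks, disease maps and gene networks all raise the question of whether some region of a network is unusually active. In the model of Sharpnack, Rinaldo and Singh \cite{SRS16}, a region is a set of vertices whose boundary is small relative to its size, and each vertex reports its activity once, in Gaussian noise. The generalized likelihood ratio test (GLRT) scans over all such regions and is intractable. It is therefore replaced by relaxations, such as the graph Fourier scan statistic (GFSS) of \cite{SRS16}.

The GFSS is nearly optimal on balanced trees, but on other graphs its guarantee is a power of $p$ away from the known lower bounds. Section 4.1 of \cite{SRS16} leaves open whether \emph{any} polynomial-time test reaches the critical SNR on all graphs. This article answers that question.

\subsection{Finding a Cut and Detecting a Cluster}

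Finding a sparsest cut is NP-hard, but this does not settle the question, for two reasons. First, a test does not have to find anything. On a graph with very many sparse cuts, the squared norm of the centered data can be an optimal statistic however hard the cuts are to find. Second, a test receives a hint. Under the alternative, the data are a noisy copy of the cut itself. At SNR $\mu$ their Kullback--Leibler divergence from pure noise is $\mu^2/2$, which is nearly $\sqrt p$ in the range that interests us. A reduction that does not know the cut cannot afford to guess such a hint.

We therefore need graphs with few sparse cuts, for which a hint of this strength is still useless to an efficient observer.

\subsection{The $p^{1/4}$ Barrier}

The energy test succeeds on every graph once the SNR exceeds $p^{1/4}$. Our results say that, in the worst case, no efficient test improves this exponent, even on graphs where the statistical problem is almost trivial.

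\begin{center}\small
\begin{tabular}{lllll}
\hline
 & Assumption & Setting & Critical SNR & Efficient tests fail at\\
\hline
Thm.~\ref{thm:np} & $\NP\not\subseteq\Ppoly$ & one admissible cut & $\asymp1$ & $p^{1/4-\varepsilon}$\\
Thm.~\ref{thm:owf} & one-way functions & free preprocessing & $\le p^{\varepsilon}$ & $p^{1/4-\varepsilon}$\\
Thm.~\ref{thm:xor} & noisy 3-XOR & degree $\le17$, slack in $\rho$ & $\asymp1$ & $p^{1/4}/\log^{12}p$\\
\hline
\end{tabular}
\end{center}

The idea behind the first two results is to split the cluster into $N=p^{1-O(\varepsilon)}$ blocks, each carrying an unpredictable sign. We show that below SNR $N^{1/4}$, a test can gain only by predicting one of these signs from data that do not contain it. The third result uses a random graph in which the hidden cut is visible only through interactions of order four.

\subsection{Related Work}

Detection limits for structured normal means have been studied for lattices \cite{ACD11} and for combinatorial classes \cite{ABDL10}. Tractable tests on general graphs include the spectral scan statistic \cite{SRS13}, the Lov\'asz extended scan statistic \cite{SKS13}, the GFSS, and semidefinite programs for connected clusters \cite{QS14}. We know of no earlier computational lower bound for the testing problem of \cite{SRS16}.

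Computational lower bounds for related tests usually start from the planted clique conjecture \cite{BR13,MW15}. Choi, Patil and Rinaldo \cite{CPR26} recently gave low-degree evidence of gaps for signals on the edges of a complete graph. Trade-offs from worst-case assumptions are less common. They are known for sparse regression with a sparse output \cite{ZWJ14} and for PAC learning \cite{BKST25}. For the sparsest cut problem itself, approximation schemes were conditionally excluded in \cite{AMS11}, and a recent preprint \cite{OAI26} proves NP-hardness for every constant factor. For the reasons in Section 1.1, these results do not imply ours, and we do not use them.

Our proofs borrow several ideas. Passing to the complement graph is the device of \cite{BBPP12}, and the graph of literals and constraints follows Feige's reduction to bisection \cite{Fei02}. The minimax step is Nisan's proof of the hard-core lemma \cite{Imp95}, and the tree of generators is that of \cite{GGM86}. Masking wires by signs, and simulating noisy observations by random probes, come from leakage-resilient cryptography \cite{ISW03,DDF14}.

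\subsection{Contributions}

(1) We prove a leave-out inequality that turns any test operating below the energy threshold into a predictor. (2) We answer the question of \cite{SRS16} with the sharp exponent, under an assumption that is also necessary for our conclusion. (3) We show that the difficulty remains when the graph is fixed and may be preprocessed without limit. (4) We show that it remains on bounded-degree graphs and under a constant-factor change of the sparsity level.

\section{Problem Setup}

All our graphs are simple and unweighted. For a graph $G$ on $p$ vertices and a nonempty proper subset $C$, let $\partial C$ be the set of edges leaving $C$, and put
\[
\spa(C)=\frac{p\,|\partial C|}{|C||\bar C|},\qquad \Ccal(\rho)=\{C:\spa(C)\le\rho\}.
\]
We observe $y=\theta+Z$ with $Z\sim N(0,I_p)$. Writing $\bar\theta$ for the projection of $\theta$ on the constant vectors, the hypotheses are
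\[
H_0:\ \theta=\bar\theta,\qquad\qquad
H_1^{PC}:\ \theta=\alpha\one+\alpha'\one_C,\quad C\in\Ccal(\rho),\quad\|\theta-\bar\theta\|\ge\mu .
\]
The noise has unit variance, so $\mu$ is the SNR. Our lower bounds also hold for the larger alternative $H_1^S$ of \cite{SRS16}, which contains $H_1^{PC}$.

\subsection{Distinguishability by Efficient Tests}

We write $T(G,y)$ for the probability that a test rejects $H_0$, suppressing its dependence on $\rho$. Its risk is
\[
R(T;G,\rho,\mu)=\sup_{H_0}\EE\,T+\sup_{H_1^{PC}}\EE(1-T).
\]
Guessing has risk one. A sequence $r_p$ is a critical SNR if the optimal risk tends to zero when $\mu/r_p\to\infty$ and does not when $\mu/r_p\to0$.

\begin{definition}
An \emph{efficient test} is a sequence of randomized Boolean circuits of size $p^{O(1)}$. The circuit for $p$ vertices reads the adjacency matrix, the rational number $\rho$, and $p^{O(1)}$ binary digits of each coordinate of $y$.
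\end{definition}

This includes every randomized polynomial-time algorithm. The circuits may depend on the sequence $\mu=\mu(p)$.

\subsection{Complexity Assumptions}

Each theorem uses one of the following assumptions.

\emph{(A1) $\NP\not\subseteq\Ppoly$.} By \cite{VV86} and the standard derandomization of circuits, (A1) implies that no circuits of polynomial size find the satisfying assignment of every Boolean circuit that has exactly one.

\emph{(A2) There are one-way functions secure against circuits of polynomial size.} By \cite{HILL99}, there is then a polynomial-time map $\mathsf g:\{\pm1\}^n\to\{\pm1\}^{2n+2}$ whose output on a uniform input is distinguished from uniform by such circuits only with advantage $n^{-\omega(1)}$.

\emph{(A3) Noisy 3-XOR is hard.} Draw $x$ uniformly from $\{\pm1\}^n$. A sample consists of independent uniform indices $i_1,i_2,i_3\in[n]$ and the label $x_{i_1}x_{i_2}x_{i_3}$, flipped with probability $1/200$. The assumption is that circuits of polynomial size have advantage $o(1)$ in distinguishing $n\lceil\log n\rceil^3$ samples from samples with independent uniform labels.

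Assumption (A3) is the sparse parity assumption of \cite{Ale03,ABW10}, with far fewer samples than the roughly $n^{3/2}$ needed by known efficient algorithms. It concerns random indices, and is not affected by the recent attacks on specially designed expanders \cite{BLRS26,ZZ26}.

\section{Classical Results}

Three standard facts serve as benchmarks; see \cite{IS03,SRS16} for the first two. Here $\Phi$ is the standard normal distribution function.

\begin{proposition}\label{prop:classical}
Let $\Ccal(\rho)$ be nonempty.
(a) If $\mu\to0$, every test has risk at least $1-o(1)$.
(b) If $\mu/p^{1/4}\to\infty$, a test based on the energy $\|y-\bar y\|^2$ has risk $o(1)$.
(c) If $\Ccal(\rho)$ consists of $L$ complementary pairs, the GLRT has risk at most $(2L+1)\Phi(-\mu/2)$.
\end{proposition}

For (c), let $u_C$ be the centered and normalized indicator of $C$, reject when $\max_C|\langle u_C,y\rangle|>\mu/2$, and take a union bound. By (a) and (b), the ratio between the SNR needed by the energy test and the critical SNR is always $O(p^{1/4})$. The guarantee for the GFSS in \cite{SRS16} is never worse than (b).

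\section{A Computational Lower Bound}

We first describe a family of graphs whose sparse cuts encode computations, and then bound the power of an arbitrary test on them. All proofs are in Appendix A.

\subsection{Derivation of the Hard Graphs}

\begin{definition}
A \emph{circuit tree} of depth $h$ and width $s$ is a system of constraints on $\pm1$ variables, indexed by the complete binary tree with $N=2^{h+1}-1$ nodes. Node $v$ owns a \emph{block} of $s+1$ variables: a \emph{reference} $o_v$ and $s$ \emph{wires}. The logical value of a wire $z_i$ in this block is $o_vz_i$, with $+1$ meaning true. The logical values in a block are subject to at most $s$ AND or NOT gates, and some of them are required to be true. In addition, each variable of a non-root block may be \emph{linked}, that is, required to be equal, to one variable of the parent block.
\end{definition}

Changing the sign of a whole block preserves its logical values. Only the links determine the relative signs of the blocks.

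\begin{proposition}\label{prop:encode}
Put $p=32s(s+1)N$, and partition $[p]$ into sets $V_i^+,V_i^-$ of size $16s$, one pair for each variable $i$. For an assignment $z$ let $C_z=\bigcup_iV_i^{z_i}$. From a circuit tree that has a solution, one can compute in polynomial time a graph $G$ on $[p]$ and its minimum sparsity $\rho$, such that
\[
\Ccal(\rho)=\{C_z: z\text{ is a solution}\}.
\]
\end{proposition}

\subsection{Theoretical Analysis}

The following inequality is the statistical core of the argument.

\begin{lemma}[Leave-out inequality]\label{lem:leave}
Let $\theta_1,\dots,\theta_J\in\RR^p$ be supported on disjoint sets $B_1,\dots,B_J$, with $\|\theta_j\|\le\kappa$ and sum $\theta$. Let $w\in\RR^p$, and let $w_1,\dots,w_J$ vanish on $\bigcup_jB_j$ and satisfy $\|w_j\|^2\le h\kappa^2$. If $(h+1)\kappa^2\le1$, then for every measurable $T:\RR^p\to[0,1]$, the difference $\EE T(w+\theta+Z)-\EE T(w+Z)$ is within $2\kappa^2\sqrt{(h+1)J}$ of
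\[
\sum_{j=1}^J\int_0^1\EE\Big[\langle\theta_j,Z\rangle\;T\big(w-w_j+t(\theta-\theta_j)+Z\big)\Big]\,dt .
\]
\end{lemma}

In the $j$th term the test sees neither $\theta_j$ nor the part $w_j$ of the background. Removing the blocks one at a time would give an error of order $J\kappa^2$. The factor $\sqrt J$ is what produces the exponent $1/4$.

Now let $G$ be the graph of a random circuit tree with fixed $h$ and $s$, and let $z$ be a random solution of that tree. Put $\theta=(\mu/\sqrt p)(2\one_{C_z}-\one)$, which belongs to $H_1^{PC}$. Let $\theta_v$ be the restriction of $\theta$ to the vertices of block $v$. For a node $v$ at depth $\ell\ge1$ and $t\in[0,1]$, define
\[
\theta^{v,t}=\sum_{\substack{\text{depth}(u)<\ell\\ u\text{ not an ancestor of }v}}\theta_u\;+\;t\sum_{\substack{\text{depth}(u)=\ell\\u\ne v}}\theta_u .
\]

\begin{proposition}\label{prop:predict}
If $1\le\mu^2\le N/(h+1)$, then for every test $T$,
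\[
\EE T(G,\theta+Z)-\EE T(G,Z)\le\mu\sqrt p\,\beta+8\mu^2\sqrt{\frac{h+1}N},
\qquad
\beta=\sup\big|\EE\big[z_i\,T(G,\theta^{v,t}+\zeta)\big]\big|.
\]
The supremum is over non-root nodes $v$, variables $i$ of block $v$, $t\in[0,1]$ and fixed $\zeta\in\RR^p$.
\end{proposition}

Thus a useful test below SNR $N^{1/4}$ predicts a variable of some block without seeing any signal from that block, its ancestors or its descendants. We choose the circuits so that such a prediction solves an NP-hard problem.

\begin{theorem}\label{thm:np}
Assume (A1), and let $0<\varepsilon<1/4$. For every efficient test $T$ there is a sequence of pairs $(G,\rho)$ with $p\to\infty$ such that
\begin{itemize}
\item[(a)] $\Ccal(\rho)$ consists of one set and its complement, so the critical SNR is of order one;
\item[(b)] $R(T;G,\rho,p^{1/4-\varepsilon})\ge1-o(1)$.
\end{itemize}
\end{theorem}

The assumption cannot be weakened. If $\NP\subseteq\Ppoly$, an efficient test can find the unique cut and apply Proposition \ref{prop:classical}(c). So the conclusion of Theorem \ref{thm:np} is \emph{equivalent} to (A1). Under (A1), the energy test and the GFSS already have the best exponent that an efficient test can guarantee relative to the critical SNR.

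\section{Tests Tailored to the Graph}

A network is often fixed long before it is monitored, so it is reasonable to allow an expensive computation on the graph before the data arrive. This would defeat the graphs of Theorem \ref{thm:np}. The next result shows that preprocessing does not remove the barrier.

\begin{theorem}\label{thm:owf}
Assume (A2), and let $0<\varepsilon<1/4$. There is one sequence of pairs $(G,\rho)$ with $p\to\infty$, constructible in time $p^{O(1)}$, such that
\begin{itemize}
\item[(a)] the GLRT has risk $o(1)$ at SNR $p^{\varepsilon}$;
\item[(b)] every efficient test $T$ satisfies $R(T;G,\rho,p^{1/4-\varepsilon})\ge1-o(1)$.
\end{itemize}
\end{theorem}

Since the graphs are fixed before the circuits are chosen, the test may contain any polynomial amount of information about $G$. This covers the eigenbasis of the Laplacian, any linear filter, and any list of polynomially many cuts. On these graphs it is even easy to sample a uniform member of $\Ccal(\rho)$. What is hard is to recognize one in noise.

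\section{Graph Models of Bounded Degree}

The graphs above are dense, and the results use the exact value of $\rho$. We now remove both features.

Call a graph a \emph{cell} if it has maximum degree at most $16$ and every set containing at most half of its vertices has at least four times as many boundary edges as vertices. The complete graph $K_{16}$ is a cell. Cells of every large even order exist, because a random $d$-regular graph has edge expansion at least $d/2-\sqrt{d\log2}$ with probability tending to one \cite{Bol88}.

\begin{lemma}\label{lem:cells}
Suppose that $G$ is partitioned into cells, and that each vertex has at most one neighbor outside its cell. Let $\rho\le1$ and $C\in\Ccal(\rho)$. Let $C^\circ$ be the union of the cells in which $C$ has a majority, and put $k=|C\triangle C^\circ|$. Then $C^\circ$ is a nonempty proper subset, and
\[
|\partial C^\circ|+2k\le\rho\,|C^\circ||\overline{C^\circ}|/p .
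\]
In particular $C^\circ\in\Ccal(\rho)$ and $k\le\rho p/8$.
\end{lemma}

\subsection{Subdividing the Vertices}

Replacing each vertex by a cell gives bounded degree at the cost of half the exponent.

\begin{corollary}\label{cor:degree}
For $0<\varepsilon<1/8$, Theorems \ref{thm:np} and \ref{thm:owf} hold for graphs of maximum degree $17$, with $p^{1/8-\varepsilon}$ in place of $p^{1/4-\varepsilon}$ and without the claim of constructibility.
\end{corollary}

\subsection{Planted Parity Graphs}

A different model recovers the full exponent and tolerates a change in $\rho$. Put $\Delta=\lceil\log^2n\rceil$, $m=2n\Delta$ and $\eta=1/100$. A \emph{literal} is a pair $(i,s)\in[n]\times\{\pm1\}$. An \emph{instance} $I$ consists of $m$ constraints with four slots each, and slot $j$ of constraint $e$ holds a literal $(i_{ej},s_{ej})$.

In the \emph{planted} law, we draw $x\in\{\pm1\}^n$ and all the indices $i_{ej}$ independently and uniformly. We draw independent patterns $\lambda_e\in\{\pm1\}^4$ from
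\[
\pi(\lambda)=\big(1-(1-2\eta)\lambda_1\lambda_2\lambda_3\lambda_4\big)/16,
\]
and set $s_{ej}=\lambda_{ej}x_{i_{ej}}$. Under $\pi$ any three coordinates are independent and uniform, and $-\lambda$ has the same law as $\lambda$.

The graph $G(I)$ has a cell of order $16\Delta$ for each literal and a cell $K_{16}$ for each constraint, so $p=32m$. Each slot contributes an edge between the cells of its constraint and its literal, and no vertex receives two such edges. This is possible if no variable occupies more than $16\Delta$ slots. By Chernoff's bound that condition fails with probability $o(1)$, and we discard this event throughout.

Let $\psi(\lambda)$ be the sign of $\sum_j\lambda_j$, with ties broken by $\lambda_1$. Define $\sigma\in\{\pm1\}^p$ to be $sx_i$ on the cell of the literal $(i,s)$, and $\psi(\lambda_e)$ on the cell of the constraint $e$. Let $u$ agree with $\sigma$ on the literal cells and vanish elsewhere. Fix $\rho=101/800$.

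\begin{proposition}\label{prop:geometry}
With probability $1-o(1)$ under the planted law, the entries of $\sigma$ have average $o(1)$, the set $\{\sigma=1\}$ belongs to $\Ccal(\rho)$, and every $C\in\Ccal(1.05\rho)$ satisfies $|\langle u,2\one_C-\one\rangle|\ge p/5$.
\end{proposition}

\begin{proposition}\label{prop:reduction}
Assume (A3). Let $\mu=p^{1/4}/\log^{12}p$ and $\theta=2\mu\sigma/\sqrt p$. Under the planted law, every efficient test satisfies $\EE T(G(I),\theta+Z)-\EE T(G(I),Z)\to0$.
\end{proposition}

\begin{theorem}\label{thm:xor}
Assume (A3), and let $\rho=101/800$. For every efficient test $T$ there is a sequence of graphs $G$ of maximum degree $17$, with $p\to\infty$ and $\Ccal(\rho)\neq\emptyset$, such that
\begin{itemize}
\item[(a)] for every $\mu>0$, some test $T^*$ has $R(T^*;G,1.05\rho,\mu)\le3\Phi(-\mu/8)$;
\item[(b)] $R(T;G,\rho,p^{1/4}/\log^{12}p)\ge1-o(1)$.
\end{itemize}
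\end{theorem}

The critical SNR is thus of order one for every sparsity level in $[\rho,1.05\rho]$, while the efficient test fails already against the smallest of these alternatives.

\section{Conclusion}

Unless $\NP\subseteq\Ppoly$, no efficient test attains the critical SNR on every graph, and the worst-case loss has exponent $1/4$. Under the other two assumptions, the same exponent persists with unlimited preprocessing, and on bounded-degree graphs with slack in the sparsity level.

Our hard graphs are constructed for the purpose, and the results say nothing about particular networks such as lattices. They also do not exclude a test that competes with the critical SNR at a much larger sparsity level. We do not know whether the factor $1.05$ can be replaced by every constant, or whether the three features in the table can be obtained together.

\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:encode}]
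We give each constraint a nonnegative penalty that vanishes exactly when the constraint holds. Let $a,b,c\in\{\pm1\}$ be logical values. The gate $c=a\wedge b$ has penalty $3+2c-a-b+ab-2ac-2bc$, the gate $c=\neg a$ has penalty $1+ac$, and the requirement that $a$ be true has penalty $1-a$. A link has penalty $1-z_iz_j$. Since a logical value is $o_vz_i$ and $o_v^2=1$, the total penalty has the form
\[
Q(z)=Q_0+\sum_{i<j}J_{ij}z_iz_j
\]
with integer coefficients. The absolute coefficients involving one variable sum to at most $9s+s+3(s+1)\le r$, where $r=16s$.

Build a graph $H$ as follows. Join $V_i^+$ completely to $V_i^-$ for each $i$. If $J_{ij}>0$, add $J_{ij}$ extra edges between $V_i^+$ and $V_j^+$. If $J_{ij}<0$, add $|J_{ij}|$ extra edges between $V_i^+$ and $V_j^-$. We can arrange that each vertex meets at most one extra edge. Writing $H(C)$ for the number of edges of $H$ leaving $C$, we have
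\[
H(C_z)=M-\tfrac12Q(z),\qquad M=\tfrac12\Big(rp+Q_0+\sum_{i<j}|J_{ij}|\Big).
\]
Because a solution exists, $rp/2\le M\le(r+1)p/2$. Let $G$ be the complement of $H$, and let $\rho=p-4M/p$. Then $\spa(C)\le\rho$ if and only if
\begin{equation}\label{eq:dense}
H(C)\ge4M|C||\bar C|/p^2 .
\end{equation}
Every $C_z$ with $Q(z)=0$ gives equality. We show that no other nonempty proper subset satisfies \eqref{eq:dense}. By symmetry let $|C|=p/2-j$ with $j\ge0$.

If $j\ge p/5$, the left side is at most $(r+1)|C|$ and the right side is at least $1.4r|C|$, so \eqref{eq:dense} fails.

If $j<p/5$, choose $z$ to minimize $d=|C\triangle C_z|$, and note that $d\ge j$. Suppose that $C$ differs from $C_z$ at $d_i^+$ vertices of $V_i^+$ and $d_i^-$ vertices of $V_i^-$, and let $d_i=d_i^++d_i^-\le r$. Then $C$ leaves $rd_i-2d_i^+d_i^-\ge rd_i/2$ of the edges between these two sets uncut. The extra edges recover at most $d$ in total. Hence
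\[
H(C)\le M-\tfrac12Q(z)-(r/2-1)d,\qquad
\frac{4M|C||\bar C|}{p^2}=M-\frac{4Mj^2}{p^2}\ge M-\tfrac25(r+1)d .
\]
As $r\ge16$, we have $r/2-1>\frac25(r+1)$. So \eqref{eq:dense} forces $d=0$ and $Q(z)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:leave}]
Differentiating the Gaussian density gives
\[
\EE T(w+\theta+Z)-\EE T(w+Z)=\sum_j\int_0^1\EE\big[\langle\theta_j,Z\rangle T(w+t\theta+Z)\big]dt .
\]
Fix $t$. Put $a_j=w_j+t\theta_j$ and $\Lambda_j=\exp(-\langle a_j,Z\rangle-\|a_j\|^2/2)$, so that $\EE[g(Z)\Lambda_j]=\EE g(Z-a_j)$ for any $g$. In particular,
\[
\EE\big[\langle\theta_j,Z\rangle T(w+t\theta-a_j+Z)\big]=\EE\big[\langle\theta_j,Z+a_j\rangle\Lambda_j\,T(w+t\theta+Z)\big].
\]
The error at this $t$ is therefore $\EE[T(w+t\theta+Z)\sum_j\xi_j]$, where
\[
\xi_j=\langle\theta_j,Z\rangle-\langle\theta_j,Z+a_j\rangle\Lambda_j .
\]
The variable $\xi_j$ has mean zero conditionally on the coordinates outside $B_j$, and it does not depend on the coordinates in $B_{j'}$ for $j'\ne j$. So the $\xi_j$ are centered and orthogonal. Let $\alpha=\|a_j\|^2\le(h+1)\kappa^2\le1$. Applying the same change of measure with shifts $a_j$ and $2a_j$ gives
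\[
\EE\xi_j^2=\|\theta_j\|^2(e^\alpha-1)+t^2\|\theta_j\|^4e^\alpha\le5(h+1)\kappa^4 .
\]
Replacing $T$ by $T-1/2$ and using Cauchy--Schwarz bounds the error by $\frac12\kappa^2\sqrt{5(h+1)J}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:predict}]
Each block has $\|\theta_v\|=\kappa:=\mu/\sqrt N$. Condition on $(G,z)$ and add the signal one level at a time. The root changes the rejection probability by at most $\kappa$. At level $\ell\ge1$, apply Lemma \ref{lem:leave} to the $2^\ell$ blocks of that level. Take $w$ to be the signal on the earlier levels, and $w_v$ the signal on the ancestors of $v$. The errors sum to at most
\[
\kappa+2\kappa^2\sqrt{h+1}\sum_{\ell=1}^h2^{\ell/2}\le8\mu^2\sqrt{(h+1)/N}.
\]
The main terms are $\int_0^1\EE[\langle\theta_v,Z\rangle T(G,\theta^{v,t}+Z)]dt$. At a vertex $a\in V_i^{\pm}$ the signal equals $\pm z_i\mu/\sqrt p$. Now average over $(G,z)$ with $Z$ held fixed. The vertex $a$ contributes at most $(\mu/\sqrt p)\,\beta\,\EE|Z_a|$, and there are $p$ vertices.
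\end{proof}

\noindent\emph{Parameters for Theorems \ref{thm:np} and \ref{thm:owf}.} In both proofs the width $s\ge n$ is polynomial in a parameter $n$. Let $h$ be the least depth with $N^{2\varepsilon}\ge32s(s+1)$. Then $p$ is polynomial in $n$, $n\le p^\varepsilon$, and $p\le N^{1+2\varepsilon}$. For $\mu=p^{1/4-\varepsilon}$ this gives $\mu^2\le N^{1/2-\varepsilon}$, so Proposition \ref{prop:predict} implies
\begin{equation}\label{eq:risk}
\EE\,R(T;G,\rho,\mu)\ge1-\mu\sqrt p\,\beta-o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:np}]
Let $\mathcal U_n$ be the set of AND/NOT circuits with at most $n$ wires, inputs included, that have exactly one satisfying assignment. For $\Gamma\in\mathcal U_n$, let $b(\Gamma)\in\{\pm1\}$ be the first coordinate of that assignment.

Given $\Gamma_v\in\mathcal U_n$ for each non-root node $v$, form a circuit tree of width $s=2n$. The block of an internal node evaluates the circuits of its two children on separate wires and requires both outputs to be true. All unused wires, including those of the leaves, are required to be true. Link $o_v$ to the first input wire of $\Gamma_v$ in the parent block.

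All logical values are now determined, and
\[
o_v=o_{\mathrm{parent}(v)}\,b(\Gamma_v).
\]
So there are exactly two solutions $\pm z$, and we take the one with $o_{\mathrm{root}}=1$. Propositions \ref{prop:encode} and \ref{prop:classical} give (a).

Suppose that no sequence of these graphs satisfies (b). Then there is $c>0$ such that, for all large $n$, the risk is at most $1-c$ on all of them. Let $D$ be any distribution on $\mathcal U_n$, and draw the $\Gamma_v$ independently from $D$. By \eqref{eq:risk}, for $n$ large independently of $D$, there are $v,i,t,\zeta$ with
\[
\big|\EE[z_i\,T(G,\theta^{v,t}+\zeta)]\big|\ge1/p .
\]

The variables of a block $v'$ depend on $\Gamma_v$ only if $v'$ is $v$, its parent, or one of its descendants. None of these blocks occurs in $\theta^{v,t}$. Moreover, $z_i$ is $b(\Gamma_v)$ times a sign that depends only on the other circuits. By averaging, we can fix all the other circuits and the coins of $T$ while preserving the inequality. The vector $\theta^{v,t}+\zeta$ is then a constant, and we hard-wire its digits. The pair $(G,\rho)$ is computable from $\Gamma_v$ in polynomial time.

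This gives a circuit $A$ with values in $\{0,1\}$ and $|\EE_D[b(\Gamma)A(\Gamma)]|\ge1/p$. Since $A$ is the average of $2A-1$ and $1$, one of the four functions $\pm(2A-1),\pm1$ has correlation at least $1/p$ with $b$. Its size is bounded by a polynomial in $n$ that does not depend on $D$.

By the minimax theorem, there is a distribution on $\pm1$-valued circuits of this size whose correlation with $b(\Gamma)$ is at least $1/p$ for \emph{every} $\Gamma\in\mathcal U_n$. By Hoeffding's inequality and a union bound, the majority of some $O(p^2\log|\mathcal U_n|)$ of them computes $b$ on all of $\mathcal U_n$. Reordering the inputs of $\Gamma$ gives every coordinate of its satisfying assignment. This contradicts (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:owf}]
Starting from a key $k_{\mathrm{root}}\in\{\pm1\}^n$, assign a key and a sign to the children $v0,v1$ of each node by
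\[
(k_{v0},b_{v0},k_{v1},b_{v1})=\mathsf g(k_v).
\]
To enforce this, let every block evaluate one fixed circuit. On input $k_v$, it outputs the sign $b_{v'}$ and the vector $b_{v'}k_{v'}$ for each child $v'$. Link $o_{v'}$ to the wire with logical value $b_{v'}$, and link the input wires of $v'$ to the wires with logical values $b_{v'}k_{v'}$.

Then $o_{v'}=o_vb_{v'}$, and the input variables of $v'$ equal $o_vb_{v'}k_{v'}=o_{v'}k_{v'}$. So the logical input of $v'$ is $k_{v'}$, as intended. The solutions correspond exactly to the pairs $(o_{\mathrm{root}},k_{\mathrm{root}})$. The graph depends only on $n$, and $\Ccal(\rho)$ has $2^n\le2^{p^\varepsilon}$ complementary pairs. Proposition \ref{prop:classical}(c) gives (a).

For (b), take $o_{\mathrm{root}}=1$ and a uniform root key. Fix $v,i,t,\zeta$, and let $v_0,\dots,v_\ell=v$ be the path from the root. Consider the list consisting of
\[
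b_{v_1},\dots,b_{v_\ell},\qquad k_v,\qquad (k_{v'},b_{v'})\text{ for the siblings }v'\text{ of }v_1,\dots,v_\ell .
\]
Replace the outputs of $\mathsf g$ at $v_0,\dots,v_{\ell-1}$ by uniform strings, in that order. This hybrid argument shows that circuits of polynomial size distinguish the list from a uniform one only with advantage $h\,n^{-\omega(1)}$.

Every block in $\theta^{v,t}$ lies in the subtree of one of the siblings. Its variables can therefore be computed from the list without using $b_{v_\ell}$. Each coordinate of $\theta^{v,t}+\zeta$ has at most two possible values, whose digits we hard-wire. Also, $z_i$ is $b_{v_1}\cdots b_{v_\ell}$ times an efficiently computable function of $k_v$. Hence $z_iT(G,\theta^{v,t}+\zeta)$ is computed from the list by a randomized circuit of polynomial size, and it has mean zero when the list is uniform. The size bound is uniform in $v,i,t,\zeta$, so $\beta=n^{-\omega(1)}$. Now (b) follows from \eqref{eq:risk}.
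\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
Passing from $C$ to $C^\circ$ removes at least $4k$ boundary edges inside the cells and adds at most $k$ between them. It changes $|C||\bar C|/p$ by at most $k$. Hence
\[
|\partial C^\circ|+3k\le|\partial C|\le\rho|C||\bar C|/p\le\rho|C^\circ||\overline{C^\circ}|/p+k .
\]
If $C^\circ$ were empty or the whole vertex set, this would give $k=0$ and $C=C^\circ$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Take a pair $(G,\rho)$ from Proposition \ref{prop:encode}. Replace each vertex by a fixed cell of order $p$, and each edge by an edge between previously unused vertices of the two cells. The new graph has $p^2$ vertices. The union of the cells over a set $C$ has sparsity $\spa(C)/p$, so the minimum over unions of cells is $\rho/p\le1$. By Lemma \ref{lem:cells}, every member of the new class $\Ccal(\rho/p)$ has $k=0$. This class therefore consists exactly of the enlarged sets $C_z$.

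Each variable still owns a fixed set of vertices, and these sets have equal size. So Proposition \ref{prop:predict} holds with $p^2$ in place of $p$. Both proofs go through with the same $\mu=p^{1/4-\varepsilon}\ge(p^2)^{1/8-\varepsilon}$, using the threshold $1/p^2$ in place of $1/p$ in the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geometry}]
A union of cells is described by labels $\varphi(i,s)\in\{\pm1\}$ on the literals and $\chi_e\in\{\pm1\}$ on the constraints. Write $\varphi_{ej}$ for the label of the literal in slot $(e,j)$, and let $\avg$ and $\Var$ denote the empirical mean and variance over $e$. Define
\[
a=\frac1{2n}\sum_{i,s}\varphi(i,s),\qquad \gamma=\frac1{2n}\sum_{i,s}\varphi(i,s)\,sx_i,\qquad b=\avg\chi_e,\qquad S_e=\frac12\sum_{j=1}^4\varphi_{ej},
\]
and $v=1-a^2$, $w=1-b^2$. The sparsity of this set is $Y/(8V)$, where
\[
Y=\frac{|\partial C|}m=2-\avg(\chi_eS_e),\qquad V=1-\Big(\frac{a+b}2\Big)^2=\frac{v+w}2+\frac{(a-b)^2}4 .
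\]

For the set $\{\sigma=1\}$ we have $a=0$ and $b\to0$ in probability. A constraint contributes one boundary edge if $\prod_j\lambda_{ej}=-1$, and $3/2$ on average otherwise. So its sparsity tends to $(1+\eta/2)/8<\rho$.

\emph{Uniform concentration.} Condition on $x$. Given $\lambda_e$, the labels $\varphi_{ej}$ are independent with means $a+\gamma\lambda_{ej}$. For $J\subseteq\{1,2,3,4\}$, the product $\prod_{j\in J}\varphi_{ej}$ thus has expectation $a^{|J|}$ if $|J|\le3$, and $a^4-(1-2\eta)\gamma^4$ if $|J|=4$.

Suppose that the less frequent value of $\varphi$ is taken $k$ times, so that $v\ge k/n$. Each product differs from a constant with probability at most $2k/n$. By Bernstein's inequality, for $\tau\le1$ its empirical mean deviates by more than $\tau k/n$ with probability at most $2e^{-c\tau^2\Delta k}$, where $c>0$ is absolute. There are at most $2(2n)^k$ such labelings. Taking $\tau=(\log n)^{-1/4}$, we find that with probability $1-o(1)$ all these empirical means equal their expectations up to $o(v)$, uniformly in $\varphi$.

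\emph{Unions of cells.} On this event, $\avg S_e=2a+o(v)$ and $\Var S_e=v+o(v)$. Expanding $\Var(\chi_e-S_e)$ gives
\begin{equation}\label{eq:identity}
Y=V+\tfrac34(a-b)^2+\tfrac12\Var(\chi_e-S_e)+o(v).
\end{equation}
Suppose that $|\gamma|\le1/2$. The integer $\chi_e-S_e$ is even exactly when $\prod_j\varphi_{ej}=-1$. Put $P=\avg\prod_j\varphi_{ej}$. The variance is half the mean squared difference of two independent copies, and integers of different parity differ by at least one. Therefore
\[
\Var(\chi_e-S_e)\ge\frac{1-P^2}4\ge\frac{1-\max(a^8,\gamma^8)}4-o(v)\ge0.248\,v .
\]
If $w\le9v/4$, this is at least $0.076(v+w)$. If $w>9v/4$, the triangle inequality for standard deviations gives instead
\[
\Var(\chi_e-S_e)\ge\big(\sqrt w-(1+o(1))\sqrt v\big)^2\ge(1/13-o(1))(v+w)\ge0.076(v+w).
\]
In both cases \eqref{eq:identity} yields $Y\ge1.07V$. Since $1.05\rho=1.0605/8$, every union of cells in $\Ccal(1.05\rho)$ has $|\gamma|>1/2$.

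\emph{General sets.} Let $C\in\Ccal(1.05\rho)$. Lemma \ref{lem:cells} gives a union of cells $C^\circ$ in the same class with $|C\triangle C^\circ|\le p/50$. We have $|\langle u,2\one_{C^\circ}-\one\rangle|=|\gamma|p/2>p/4$. Hence $|\langle u,2\one_C-\one\rangle|\ge p/4-p/25\ge p/5$.
\end{proof}

The proof of Proposition \ref{prop:reduction} uses the following fact about randomized rounding.

\begin{lemma}\label{lem:round}
Let $0<\delta\le1/2$ and $f\in[-1,1]^L$. Let $\omega$ have independent $\pm1$ coordinates with $\EE\omega=f$. The total variation distance between the laws of $\delta\omega+Z$ and $\delta f+Z$ is at most $(e^{L\delta^4}-1)^{1/2}$.
\end{lemma}

\begin{proof}
One plus the $\chi^2$ divergence equals $\prod_k\EE\exp(\delta^2\xi_k\xi_k')$, where $\xi_k,\xi_k'$ are independent copies of $\omega_k-f_k$. These are centered, have variance at most one, and satisfy $|\delta^2\xi_k\xi_k'|\le1$. Since $e^t\le1+t+t^2$ on $[-1,1]$, each factor is at most $1+\delta^4$.
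\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
We turn the samples of (A3) into a pair $(I,y)$. True labels will give the planted instance with signal, and uniform labels will give a uniform instance with pure noise.

\emph{Step 1: features.} Let $c_j=\EE_\pi[\psi(\lambda)\lambda_j]$. By Bessel's inequality $\sum_jc_j^2\le1$, so $\sum_j|c_j|\le2$. Define one feature in $[-1,1]$ for each variable and each constraint:
\[
f_i=x_i,\qquad f_e=\tfrac13\Big(\psi(\lambda_e)-\sum_jc_j\lambda_{ej}\Big).
\]
The feature $f_e$ is an odd function of $\lambda_e$ and is orthogonal to each $\lambda_{ej}$. Hence $\EE_\pi[f_e\mid\lambda_{ej}]=0$.

Because $\lambda_{ej}=s_{ej}x_{i_{ej}}$, we have $\sigma=Af$ for a matrix $A$ that is computable from $I$. Its absolute row sums are at most $5$, and its absolute column sums are at most $288\Delta$. So $B=A/(60\sqrt\Delta)$ satisfies $\|B\|^2\le1/2$, and $\theta=\delta Bf$ with $\delta=15\mu/\sqrt n$. Given a vector $F$, set
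\begin{equation}\label{eq:lift}
y=BF+(I_p-BB^\top)^{1/2}Z .
\end{equation}
If $F\sim N(\delta f,I_{n+m})$ then $y\sim N(\theta,I_p)$, and if $F\sim N(0,I_{n+m})$ then $y\sim N(0,I_p)$. Our choice of $\mu$ gives $n\delta^4=O(\Delta/\log^{48}n)$. In particular, the bound of Lemma \ref{lem:round} with $L=n+m$ is $o(1)$.

Let $q=2\Phi(\delta)-1\le\delta$. Splitting off the minimum of the two densities, we can write
\[
N(\pm\delta,1)=(1-q)\nu_0+q\,\nu_{\pm1}
\]
for probability laws $\nu_0,\nu_1,\nu_{-1}$. So a draw from $N(\delta\omega_k,1)$ needs the sign $\omega_k$ only with probability $q$.

\emph{Step 2: the revealed set.} Draw provisional indices $i_{ej}$ uniformly. Independently, declare each variable and each constraint a \emph{seed} with probability $q$. Let $K$ be the smallest set of variables that contains the seed variables, all variables of seed constraints, and all variables of every constraint with at least two slots in $K$. Call a constraint \emph{inner} if all its slots are in $K$. Every other constraint is \emph{outer} and has at most one slot in $K$.

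Consider the bipartite multigraph on $K$ and the inner constraints, with one edge for each slot. We claim that, with probability $1-o(1)$, each component is a tree containing at most three seeds.

Build this multigraph from the seed variables, adding one constraint at a time. As long as all components are trees, a component with $k$ seeds has at most $2k-1$ constraints. This follows by induction, because each added constraint is a seed or joins at least two components. The first component to violate the claim is formed from one constraint and at most four valid components. It thus has at most $21$ constraints, and it contains either four seeds, or a cycle and a seed.

A connected configuration of $a$ constraints has at most $3a+1$ variables, and at most $3a$ if it has a cycle. For $a\le21$, the expected number of configurations with $d$ variables is $O(m^an^{d-4a})$. The claim therefore fails with probability
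\[
O\big(\Delta^{21}(nq^4+q)\big)=o(1).
\]
When it holds, $|K|$ is at most a constant times the number of seeds. So $|K|=o(n)$ with probability $1-o(1)$.

\emph{Step 3: the reduction.} Keep half of the input samples as they are. In the other half, pair up samples with the same first index and multiply their labels. This leaves at most $n$ samples unpaired, and gives independent uniform samples of arity four with noise below $\eta$. Flip labels independently to raise the noise of both kinds to exactly $\eta$. Uniform labels remain uniform under these operations. With probability $1-o(1)$, at least $m$ samples of each arity avoid $K$. Now proceed as follows.

\begin{enumerate}
\item Draw $x$ uniformly on $K$. For each inner constraint, draw $\lambda_e\sim\pi$ and set $s_{ej}=\lambda_{ej}x_{i_{ej}}$.
\item For each outer constraint, replace its three or four indices outside $K$ by those of an unused sample of that arity which avoids $K$. Let $b$ be the label of the sample. Choose the four signs uniformly subject to $\prod_js_{ej}=-b\prod_{j:\,i_{ej}\in K}x_{i_{ej}}$.
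\item For each seed $k$, the feature $f_k$ is now known. Draw an independent sign $\omega_k$ with mean $f_k$, and draw $F_k\sim\nu_{\omega_k}$. For every other $k$, draw $F_k\sim\nu_0$.
\item Output $I$ and the vector $y$ of \eqref{eq:lift}.
\end{enumerate}

The event that the revealed set equals a given $K$ depends only on the seeds, on which slots lie in $K$, and on the indices in those slots. Given these, the other provisional indices are independent and uniform outside $K$. So the replacement in item 2 preserves the joint law of the indices and seeds, apart from the $o(1)$ chance of running out of samples.

\emph{Step 4: true labels.} Extend $x$ outside $K$ by the secret of the samples. For an outer constraint, $\prod_j\lambda_{ej}=-1$ with probability $1-\eta$, and $\lambda_e$ is uniform given this product. So $\lambda_e\sim\pi$. Hence $(I,x)$ has the planted law and is independent of the seeds. Given $(I,x)$, the vector $F$ has the law of $\delta\omega+Z$, where $\omega$ has independent signs with mean $f$. By Lemma \ref{lem:round}, the output is within $o(1)$ in total variation of $(I,\theta+Z)$ under the planted law.

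\emph{Step 5: uniform labels.} The signs of the outer constraints are now uniform and independent of everything else. Condition on indices and seeds satisfying the claim of Step 2, and root each tree at a variable. Let $a$ be the number of inner constraints and $d$ the number of trees, so that $|K|=d+3a$. The joint probability of the inner signs and of $x$ on $K$ is
\[
2^{-|K|}\prod_{e\text{ inner}}\pi(\lambda_e)=16^{-a}\cdot2^{-d}\prod_{e\text{ inner}}2\pi(\lambda_e).
\]
Since $\pi$ has uniform marginals, $2\pi(\lambda_e)$ is a conditional law for the three child variables of $e$ given its parent variable. It follows that the inner signs are also uniform. Given the signs, $x$ is a Markov field on the forest. Its trees are independent, each is invariant under $x\mapsto-x$, and each pattern has law $\pi$.

We show that, given the signs, the $\omega_k$ at the seeds are independent and uniform. It suffices to check that every product of one, two or three distinct features in one tree has mean zero.
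\begin{itemize}
\item For one or three features, this follows from the symmetry, since the features are odd.
\item For $f_e$ and another feature, condition on the variable in the slot of $e$ that leads to the other feature. The two are then independent, and $f_e$ has conditional mean zero.
\item For $x_i$ and $x_{i'}$, condition on the variable that follows $i$ on the path to $i'$. The two are then independent, and $x_i$ has conditional mean zero because $\pi$ is pairwise independent.
\end{itemize}
So, up to $o(1)$ in total variation, $I$ is a uniform instance, the seeds are independent of $I$, and the $\omega_k$ are independent uniform signs. By Lemma \ref{lem:round} with $f=0$, the output is within $o(1)$ of $(I',Z)$, where $I'$ is a uniform instance independent of $Z$.

\emph{Step 6: conclusion.} The reduction can be carried out by circuits of polynomial size. Its own randomness, including $F$ and $Z$, does not depend on the input samples and can be fixed by averaging. The square root in \eqref{eq:lift} can be computed to polynomially many digits in polynomial time, because the matrix has spectrum in $[1/2,1]$. Each coordinate of $y$ has a bounded density, so the digits read by $T$ are affected with probability $o(1)$. Assumption (A3) now gives
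\[
\EE T(G(I),\theta+Z)-\EE T(G(I'),Z)\to0 .
\]
Running the same reduction with $y$ replaced by fresh noise gives $\EE T(G(I),Z)-\EE T(G(I'),Z)\to0$. Subtracting proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:xor}]
Work on the event of Proposition \ref{prop:geometry}. We have $\langle u,\one\rangle=0$ and $\|u\|^2=p/2$. An alternative at sparsity level $1.05\rho$ has the form $\theta=\alpha\one+\alpha''(2\one_C-\one)$ with $|\alpha''|\ge\mu/\sqrt p$. Hence
\[
\frac{|\langle u,\theta\rangle|}{\|u\|}\ge\frac{\sqrt2\,\mu}5\ge\frac\mu4 .
\]
The test that rejects when $|\langle u,y\rangle|>\mu\|u\|/8$ proves (a).

On the same event, the signal $\theta$ of Proposition \ref{prop:reduction} belongs to $H_1^{PC}$ at level $\rho$. So the risk of $T$ is at least $1-\EE_ZT(G,\theta+Z)+\EE_ZT(G,Z)$. This quantity is bounded, and by Proposition \ref{prop:reduction} its mean tends to one. Since the event has probability $1-o(1)$, some graph in it satisfies (b).
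\end{proof}

\end{document}
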